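\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\mL{\mathbb L}
\def\dif{\mathrm d}
\def\e{\mathrm e}
\def\eps{\varepsilon}
\def\p{\partial}
\def\one{\mathbf 1}
\def\bp{{\boldsymbol p}}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\sD{\mathscr D}
\def\sL{\mathscr L}
\def\sV{\mathscr V}
\def\dv{\operatorname{div}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Sharp Harnack inequalities with supercritical drifts]{Sharp Harnack inequalities for nonlocal operators with supercritical drifts}
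\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the full Harnack inequality, without a time gap, for the equation
$$
\p_tu=\sL_tu+b\cdot\nabla u+f,
$$
where $\sL_t$ is a symmetric operator of order $\alpha\in(0,2)$ with a measurable jump kernel, $b$ is a supercritical drift and $f$ is a distribution. The drift is only asked to satisfy a Dini condition on its form bound over short time intervals, together with a one-sided condition on its divergence. For $d\geq3$ the Dini condition cannot be weakened. For $d\geq2$ and divergence-free drifts, we deduce that the inequality holds uniformly on bounded sets of $L^q_tL^p_x$ if and only if $\frac\alpha q+\frac dp<\alpha$. For time-independent drifts in $L^p$, the exact condition is $p>\frac{d-1}\alpha$. In both cases the logarithm of the best constant over drifts of norm at most $\kappa$ grows like $\kappa\log\kappa$.

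\bigskip\noindent
\textbf{Keywords}: Harnack inequality, Nonlocal equations, Supercritical drift, Dini condition

\noindent
\textbf{AMS 2020 Mathematics Subject Classification}: 35R09, 35B45, 60G52
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical argument of Nash \cite{Na} shows that solutions of $\p_tu=\Delta u+b\cdot\nabla u$ on $\R^d$ satisfy $\|u(t)\|_\infty\leq Ct^{-d/2}\|u(0)\|_1$, with the same constant for all divergence-free $b$. Interior estimates are more delicate. A strong drift can carry a concentrated piece of mass into the region of observation before the diffusion has flattened it.

This paper determines how strong the drift may be when the diffusion is nonlocal. Let $d\geq1$, $\alpha\in(0,2)$ and $I:=(-4,4)$. We study
\begin{equation}\label{PDE}
\p_tu=\sL_tu+b\cdot\nabla u+f\quad\text{in }Q:=I\times B_4,
\end{equation}
where $\sL_tu(x):=\mathrm{p.v.}\int_{\R^d}(u(y)-u(x))K(t,x,y)\dif y$, and $K$ is measurable with
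\begin{equation}\label{K}
K(t,x,y)=K(t,y,x),\qquad 0<\kappa_0\leq K(t,x,y)|x-y|^{d+\alpha}\leq\kappa_1 .
\end{equation}
The model case is $\sL_t=\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$.

Scaling suggests two thresholds. The change of variables $(t,x)\mapsto(\lambda^\alpha t,\lambda x)$ multiplies the $\mL^q_t\mL^p_x$-norm of the drift by $\lambda^{\alpha-1-\alpha/q-d/p}$. Thus $b$ is supercritical when $\frac\alpha q+\frac dp>\alpha-1$. On the other hand, a bump of radius $r$ survives for a time $r^\alpha$. Moving it over a unit distance in that time costs a norm of order $r^{\alpha/q+d/p-\alpha}$. Estimates at unit scale may therefore persist up to the line $\frac\alpha q+\frac dp=\alpha$.

\subsection{Second order equations}
For the Laplacian and $\dv b=0$, local boundedness in the range $\frac2q+\frac dp<2$ goes back to Nazarov and Ural'tseva \cite{NU}. Harnack inequalities at a single scale were obtained by Ignatova, Kukavica and Ryzhik \cite{IKR} and by Albritton and Dong \cite{AD}, under additional square integrability assumptions on $b$. The paper \cite{AD} also shows, by means of moving bumps and steady flows singular on a line, that the exponents are sharp. Slicing improves the range for steady drifts \cite{Ko} and for drifts in $\mL^p_x\mL^q_t$ \cite{Zx,AD}. The closest ancestor of our Dini condition is a theorem of Q.~S.~Zhang \cite{Zq}: weak solutions are locally bounded if $\dv b\leq0$ and $|b|\log^2(1+|b|)$ is form-bounded.

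\subsection{Nonlocal equations}
For $b=0$, the parabolic Harnack inequality was proved by Chen and Kumagai \cite{CK} by probabilistic means. Kassmann and Weidner \cite{KW} gave an analytic proof with tails that are only $L^1$ in time. Recently Prasad \cite{Pr} and Cassanello, De Filippis and Stanko \cite{CDS} removed the time gap, still without drift. Divergence-free drifts of critical regularity are treated in \cite{CV,NNSW}, among others.

Supercritical drifts were considered by Chen and Zhang \cite{CZ}. For translation invariant kernels and $\frac\alpha q+\frac dp<\alpha$, they prove a local upper bound with an $L^2_t$-tail \cite[Theorem 1.4]{CZ}. Assuming also $b,\dv b\in L^2$, they prove a weak Harnack inequality with a small exponent \cite[Theorem 1.6]{CZ}. The Harnack inequality in the latter theorem has the global supremum of $|u|$ on its right-hand side, so it does not control the supremum of a solution by its infimum. To our knowledge, no such control was available for supercritical drifts.

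\subsection{Main results}
Write
\begin{gather*}
\cE_t(u,\varphi):=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))K(t,x,y)\dif x\dif y,\\
[v]^2:=\iint\frac{(v(x)-v(y))^2}{|x-y|^{d+\alpha}}\dif x\dif y,\qquad
m_u(t):=\int_{\R^d}\frac{|u(t,y)|}{(1+|y|)^{d+\alpha}}\dif y.
\end{gather*}
As in \cite{CZ}, we assume throughout that $b\in L^1(I;W^{1,1}_{\rm loc}(B_4))$. This assumption is qualitative: it is used only to justify the energy inequality, and no constant depends on it.

\begin{definition}\label{D1}
Let $u:I\times\R^d\to\R$ belong to $L^\infty_{\rm loc}(Q)\cap L^2_{\rm loc}(I;H^{\alpha/2}_{\rm loc}(B_4))$, with $m_u\in L^1(I)$. We call $u$ a sub-solution of \eqref{PDE} if
$$
-\int_Qu\,\p_t\varphi+\int_I\cE_t(u,\varphi)\dif t+\int_Qu\dv(\varphi b)\leq\langle f,\varphi\rangle\quad\text{for all }0\leq\varphi\in C^\infty_c(Q).
$$
Super-solutions satisfy the reverse inequality, and solutions satisfy both. A \emph{regular time} of $u$ is a Lebesgue point of $t\mapsto u(t)|_{B_2}\in L^2(B_2)$. Almost every $t\in I$ is regular.
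\end{definition}

This class contains the one used in \cite{CZ}; see Remark \ref{R32}. For an interval $J$ and a function $g\geq0$ on $\R^{1+d}$, define
\begin{gather*}
\|v\|^2_{\sV(J)}:=\sup_{t\in J}\|v(t)\|_2^2+\int_J[v(t)]^2\dif t,\\
\omega_g(h):=\sup\Big\{\int_{J\times\R^d}gv^2:\ |J|\leq h,\ \|v\|_{\sV(J)}\leq1\Big\}.
\end{gather*}
If $g$ is a speed, then $\omega_g(h)$ is a length. It measures how far a density of bounded energy can be carried in time $h$.

A \emph{gauge} is a Lipschitz function $\Phi:\R^d\to[0,1]$ with $|\nabla\Phi|\leq4$, $\Phi=0$ on $B_2$ and $\Phi=1$ outside $B_3$. The standard gauge is $(|x|-2)^+\wedge1$. Given a gauge, put
$$
g:=|b\cdot\nabla\Phi|\one_Q,\qquad g_0:=(\dv b)^-\one_{I\times B_3},\qquad\Lambda:=1+\|g\|_{\mL^1}+\|g_0\|_{\mL^1}.
$$
Let $\Theta:=(d,\alpha,\kappa_0,\kappa_1)$, and let $\eps_0=\eps_0(\Theta)>0$ be a small constant, to be fixed in the proofs. Our condition on the drift is the following.
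\begin{enumerate}
\item[{\bf(H$_b$)}] For some gauge and some $h_*\in(0,1]$,
$$
\sum_{j\geq0}\omega_g(2^{-j}h_*)+\omega_{g_0}(h_*)\leq\eps_0.
$$
\end{enumerate}
Such an $h_*$ exists as soon as $\omega_{g_0}(0+)<\eps_0$ and $\omega_g$ satisfies the Dini condition $\int_0^1\omega_g(h)\frac{\dif h}h<\infty$.

For $\bp\in[1,\infty]^d$, let $\mL^\bp_x$ be the mixed Lebesgue space, with one exponent for each coordinate, and let $|\frac1\bp|:=\sum_i\frac1{p_i}$. Set
$$
\mathbb I^\beta_\alpha:=\big\{(q,\bp)\in[1,\infty]^{1+d}:\ \tfrac\alpha q+|\tfrac1\bp|<\alpha-\beta\big\}.
$$
\begin{enumerate}
\item[{\bf(H$_f$)}] $f=(1-\Delta)^{\beta/2}\tilde f$ with $\|f\|_*:=\|\tilde f\one_I\|_{\mL^{q_0}_t\mL^{\bp_0}_x}<\infty$, where $\beta\in[0,\frac\alpha2)$, $(q_0,\bp_0)\in\mathbb I^\beta_\alpha$, and all entries of $\bp_0$ exceed $\frac\alpha{\alpha-\beta}$.
\end{enumerate}
The last requirement is automatic if $\alpha\leq1$ or if all entries are at least $2$. It is also implicit in the choice of exponents in the proof of \cite[Lemma 3.3]{CZ}.

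We begin with the upper bound.

\begin{theorem}\label{T1}
Assume \eqref{K}, {\bf(H$_b$)} and {\bf(H$_f$)}. There is $C=C(\Theta,\beta,q_0,\bp_0)$ such that for every sub-solution $u$, every $h\in(0,h_*]$ and every regular time $t\in(-4+h,4)$,
$$
\sup_{B_2}u(t)\leq Ch^{-1-d/\alpha}\Big(\int_{t-h}^tm_{u^+}(s)\dif s+\|f\|_*\Big).
$$
\end{theorem}

Our main result is the matching lower bound, and with it the Harnack inequality.

\begin{theorem}\label{T2}
Assume \eqref{K}, {\bf(H$_b$)} and {\bf(H$_f$)}. There is $C=C(\Theta,\beta,q_0,\bp_0)$ such that the following holds with $H:=(2/h_*)^{C\Lambda}$. Let $u\geq0$ in $Q$, and put $\cR:=\|f\|_*+\int_Im_{u^-}(s)\dif s$.
\begin{enumerate}[\rm(i)]
\item If $u$ is a super-solution, then for all regular times $t\in(-3,4)$,
$$
\int_{-3}^tm_{u^+}(s)\dif s\leq H\Big(\inf_{B_2}u(t)+\cR\Big).
$$
\item If $u$ is a solution, then for all regular times $-2<s\leq t<4$,
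$$
\sup_{B_2}u(s)\leq H\Big(\inf_{B_2}u(t)+\cR\Big).
$$
\end{enumerate}
\end{theorem}

If $f=0$ and $u\geq0$ on $I\times\R^d$, then $\cR=0$. A solution $u(t,x)$ is then comparable to $\int_{-3}^tm_u$ throughout $(-2,4)\times B_2$.

\begin{corollary}\label{C1}
Assume \eqref{K} and {\bf(H$_f$)}, and let $(q_2,\bp_2)\in\mathbb I^0_\alpha$. Let $\|b\|$ denote one of the following norms:
\begin{enumerate}[\rm(a)]
\item $\|b\one_Q\|_{\mL^q_t\mL^\bp_x}$, where $\frac\alpha q+|\frac1\bp|<\alpha$;
\item $\|b\one_Q\|_{\mL^p_x\mL^q_t}$, where $d\geq2$, $1\leq p\leq q\leq\infty$ and $\frac{1+\alpha}q+\frac{d-1}p<\alpha$.
\end{enumerate}
If $\kappa_b:=\|b\|+\|(\dv b)^-\one_Q\|_{\mL^{q_2}_t\mL^{\bp_2}_x}<\infty$, then {\bf(H$_b$)} holds and Theorem \ref{T2} is valid with
$$
H=(2+\kappa_b)^{C(1+\kappa_b)},
$$
where $C$ depends only on $\Theta$, $\beta$ and the exponents. Case {\rm(b)} with $q=\infty$ covers time-independent drifts in $L^p(B_4)$ with $p>\frac{d-1}\alpha$.
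\end{corollary}

\begin{remark}
Up to the choice of cylinders, case (a) contains Theorems 1.4 and 1.6 of \cite{CZ} (see also Remark \ref{R34}). It improves them as follows.
\begin{itemize}
\item The supremum of $|u|$ disappears from the Harnack inequality.
\item The weak Harnack inequality controls the $L^1$-norm and the positive tail, and all tails are $L^1$ in time.
\item The assumption $b,\dv b\in L^2$ is dropped, and only $(\dv b)^-$ is restricted.
\item The kernel need not be translation invariant, and $f$ may be a distribution in all the estimates.
\end{itemize}
\end{remark}

We turn to optimality. Let $\sD$ be the set of divergence-free fields in $C^\infty_b(\R^{1+d})$. For $b\in\sD$, let $\cH(b)$ be the least constant such that
$$
\sup_{[-2,-1]\times B_1}u\leq\cH(b)\inf_{[1,2]\times B_1}u
$$
for all globally nonnegative solutions of $\p_tu=\Delta^{\alpha/2}u+b\cdot\nabla u$ in $Q$. A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(h)/h$ is nonincreasing. We put $\sD_\omega:=\{b\in\sD:\omega_{|b|}\leq\omega\text{ on }(0,1]\}$.

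\begin{theorem}\label{T3}
\begin{enumerate}[\rm(i)]
\item Let $\omega$ be a modulus. If $\alpha<d-1$, in particular if $d\geq3$, then
$$
\sup_{b\in\sD_\omega}\cH(b)<\infty\iff\int_0^1\frac{\omega(h)}h\dif h<\infty.
$$
For every $d\geq2$ and $\alpha\in(0,2)$, the supremum is infinite if $\limsup_{h\to0}\omega(h)\log\frac1h=\infty$.
\item Let $d\geq2$, and let all exponents lie in $[1,\infty]$. In each of the following cases there is a sequence $b_n\in\sD$, bounded in the given norm, with $\cH(b_n)\to\infty$:
\begin{itemize}
\item $\|b\one_Q\|_{\mL^q_t\mL^\bp_x}$, with $\frac\alpha q+|\frac1\bp|\geq\alpha$;
\item $\|b\one_Q\|_{\mL^p_x\mL^q_t}$, with $\frac{1+\alpha}q+\frac{d-1}p\geq\alpha$;
\item $\|b\|_{L^p(B_4)}$, with $p\leq\frac{d-1}\alpha$ and $b_n$ independent of time.
\end{itemize}
Except in $\mL^1_t\mL^\infty_x$, the norms of $b_n$ tend to zero.
\item For the constant drift $\kappa e_1$ with $\kappa$ large, $\cH(\kappa e_1)\geq\kappa^{\kappa/7}$. Hence, for each norm in Corollary \ref{C1},
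$$
\log\sup\{\cH(b):b\in\sD,\ \|b\|\leq\kappa\}\asymp\kappa\log\kappa\quad\text{as }\kappa\to\infty.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Two points are not settled here. For $d=2$ and $\alpha\geq1$, we identify the critical power of the logarithm, but we do not prove that the Dini condition is necessary. For $\mL^p_x\mL^q_t$ with $p>q$, we do not determine the exact range.
\end{remark}

\subsection{Organization of the paper}
Section 2 estimates $\omega_g$ and the source term. Section 3 proves Theorem \ref{T1} by a De Giorgi iteration in which the $j$-th step lasts for a time $2^{-j}h$ and gives up a layer of width about $\omega_g(2^{-j}h)$. The Dini condition says that the layers have finite total width. The far tail is absorbed by a moving level, as in \cite{KW}.

Section 4 derives Theorem \ref{T2} from Theorem \ref{T1} by treating the long jumps as a positive source. This idea comes from Silvestre \cite{Si}, and it is used in \cite{Pr,CDS} for equations without drift. It replaces the logarithmic estimate, which is where \cite{CZ} needs $b\in L^2$. The sharp constant is obtained by measuring time with a clock adapted to the drift. Section 5 proves Theorem \ref{T3}; the examples there are inspired by those of \cite{AD}.

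We use the following conventions.
\begin{itemize}
\item $B_r$ is the open ball of radius $r$ about the origin, and $x=(x_1,x')\in\R\times\R^{d-1}$.
\item $q'$ is the conjugate exponent of $q$, and $a^\pm:=(\pm a)\vee0$.
\item Suprema and infima of measurable functions are essential ones.
\item In Sections 2--4, the constants $C,c$ depend only on $\Theta$, $\beta$ and the exponents. Numbered constants depend only on $\Theta$.
\end{itemize}

\section{Preliminary}

\subsection{The modulus $\omega_g$}
Testing with a fixed bump function that equals $1$ on $B_4$ gives
\begin{equation}\label{L1}
\int_{J\times B_4}g\leq C(d,\alpha)\,\omega_g(h)\quad\text{for }|J|\leq h\leq1.
\end{equation}
Integrating in time the Gagliardo--Nirenberg inequality $\|v\|_{2+2\alpha/d}^{2+2\alpha/d}\leq C[v]^2\|v\|_2^{2\alpha/d}$ gives
\begin{equation}\label{Sob}
\|v\|_{L^{2+2\alpha/d}(J\times\R^d)}\leq C(d,\alpha)\|v\|_{\sV(J)}.
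\end{equation}

\begin{lemma}\label{L21}
Let $g\geq0$, and let all exponents lie in $[1,\infty]$.
\begin{enumerate}[\rm(i)]
\item If $\sigma:=1-\frac1q-\frac1\alpha|\frac1\bp|>0$, then $\omega_g(h)\leq Ch^\sigma\|g\|_{\mL^q_t\mL^\bp_x}$.
\item If $d\geq2$, $\sigma:=1-\frac{1+\alpha}{\alpha q}-\frac{d-1}{\alpha p}>0$ and $g=0$ for $|x_1|>4$, then
$$
\omega_g(h)\leq Ch^\sigma\sup_{x_1}\|g(\cdot,x_1,\cdot)\|_{\mL^q_t\mL^p_{x'}}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the norm of $g$ to be $1$. Let $|J|\leq h$, $\|v\|_{\sV(J)}\leq1$ and $N_n:=2^nh^{-1/\alpha}$. Write $v=\sum_{n\geq0}v_n$, where $v_0$ carries the spatial frequencies $|\xi|\leq N_0$, and $v_n$ carries $N_{n-1}<|\xi|\leq N_n$. By Plancherel's theorem, and by $|J|\leq h$ when $n=0$,
\begin{equation}\label{freq}
\sup_{t\in J}\|v_n(t)\|_2^2\leq1,\qquad\int_J\|v_n(t)\|_2^2\dif t\leq CN_n^{-\alpha}.
\end{equation}
It suffices to show that $\int gv_n^2\leq CN_n^{-\alpha\sigma}$. The triangle inequality in $L^2(g\,\dif x\dif t)$ then gives $\int gv^2\leq Ch^\sigma$. Write $N=N_n$.

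(i) We have $v_n=v_n*N^d\psi(N\cdot)$ for a fixed Schwartz function $\psi$. Young's inequality in mixed norms gives $\|v_n(t)^2\|_{\mL^{\bp'}_x}\leq CN^{|1/\bp|}\|v_n(t)\|_2^2$. By H\"older's inequality and \eqref{freq},
$$
\int gv_n^2\leq CN^{|1/\bp|}\Big(\int_J\|v_n(t)\|_2^{2q'}\dif t\Big)^{1/q'}\leq CN^{|1/\bp|-\alpha/q'}=CN^{-\alpha\sigma}.
$$

(ii) Let $E(t,x_1):=\|v_n(t,x_1,\cdot)\|^2_{L^2(\R^{d-1})}$. Bernstein's inequality in $x_1$ gives $E\leq CN$. Bernstein's inequality in $x'$, followed by H\"older's inequality in $x_1$, gives
\begin{align*}
\int gv_n^2&\leq CN^{\frac{d-1}p}\int_{-4}^4\Big(\int_JE^{q'}\dif t\Big)^{1/q'}\dif x_1\\
&\leq CN^{\frac{d-1}p}\Big(N^{q'-1}\iint E\Big)^{1/q'}\leq CN^{\frac{d-1}p+\frac1q-\frac\alpha{q'}}=CN^{-\alpha\sigma}.\qedhere
\end{align*}
\end{proof}

\subsection{The source term}

\begin{lemma}\label{L22}
Under {\bf(H$_f$)}, there are $a\in(1,2)$ and $\sigma\in(0,1]$, depending only on $\alpha,\beta,q_0,\bp_0$, a number $0\leq F\leq C\|f\|_*$, and a function $G\geq0$ with $\omega_G(h)\leq h^\sigma$ for $h\leq1$, such that the following holds. Put $\Psi(r):=Fr+F^ar^{2-a}$. For all $\eps\in(0,1]$ and all bounded $\varphi$ with compact support in $Q$ and $\int_I[\varphi]^2\dif t<\infty$,
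\begin{equation}\label{src}
|\langle f,\varphi\rangle|\leq\eps\int_I[\varphi]^2\dif t+\eps^{-1}\int_QG\,\Psi(|\varphi|).
\end{equation}
\end{lemma}

\begin{proof}
For $\beta>0$, there are finite measures $\mu_0,\mu_1$ with $(1-\Delta)^{\beta/2}\tilde f=\mu_0*\tilde f+(-\Delta)^{\beta/2}(\mu_1*\tilde f)$; see \cite[Chapter V, \S3.2, Lemma 2]{St}. So $f=f_0+(-\Delta)^{\beta/2}f_1$, where $f_0,f_1$ have $\mL^{q_0}_t\mL^{\bp_0}_x$-norm at most $C\|f\|_*$. If $\beta=0$, take $f_1=0$. Since $\beta<1$, for smooth $\varphi$ we have
$$
\langle f,\varphi\rangle=\int f_0\varphi+c\iiint f_1(t,x)\frac{\varphi(t,x)-\varphi(t,x+z)}{|z|^{d+\beta}}\dif z\dif x\dif t.
$$
For general $\varphi$ this formula defines the pairing; the estimates below show that it converges absolutely.

Choose $a\in(\frac\alpha{\alpha-\beta},2)$ so close to the left endpoint that $a$ is smaller than all entries of $\bp_0$ and $\sigma:=1-a(\frac1{q_0}+\frac1\alpha|\frac1{\bp_0}|)>0$. Then $\nu:=\alpha(a-1)-\beta a>0$. With $D:=|\varphi(t,x)-\varphi(t,x+z)|$, Young's inequality gives
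$$
c|f_1|D|z|^{-\beta}\leq\eps D^2|z|^{-\alpha}+C\eps^{-1}|f_1|^aD^{2-a}|z|^\nu.
$$
For $|z|\leq1$, use this together with $D^{2-a}\leq|\varphi(t,x)|^{2-a}+|\varphi(t,x+z)|^{2-a}$. For $|z|>1$, use the triangle inequality. We obtain
$$
|\langle f,\varphi\rangle|\leq\eps\int_I[\varphi]^2\dif t+\eps^{-1}\int_Q\big(G_1|\varphi|+G_2|\varphi|^{2-a}\big),
$$
where
$$
G_1:=C(|f_0|+|f_1|+|f_1|*k_1),\qquad G_2:=C(|f_1|^a+|f_1|^a*k_2).
$$
The kernels $k_1=|z|^{-d-\beta}\one_{|z|>1}$ and $k_2=|z|^{\nu-d}\one_{|z|\leq1}$ are integrable; the terms with $f_1$ are absent if $\beta=0$. By Lemma \ref{L21}(i), $\omega_{G_1}(h)\leq C\|f\|_*h^\sigma$ and $\omega_{G_2}(h)\leq C\|f\|_*^ah^\sigma$ for $h\leq1$. Take $F$ to be a large multiple of $\|f\|_*$, and $G:=G_1/F+G_2/F^a$ (with $G:=0$ if $\|f\|_*=0$).
\end{proof}

\section{Local upper bound of sub-solutions: Proof of Theorem \ref{T1}}

Fix a gauge $\Phi$, and put $U_s:=\{\Phi\leq s\}$. Then $B_2\subset U_s\subset B_3$ for $s\in[0,1)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\frac12,\infty)$. For $0\leq s<s+\rho<1$, define
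$$
\zeta_{s,\rho}:=\chi\big((\Phi-s)/\rho\big).
$$
The function $\zeta=\zeta_{s,\rho}$ equals $1$ on $U_s$ and is supported in $U_{s+\rho/2}$. Since $|\nabla\zeta|\leq C/\rho$,
\begin{equation}\label{cut}
\int\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{d+\alpha}}\dif y\leq C\rho^{-2},\qquad[v\zeta]^2\leq2[v]^2+C\rho^{-2}\|v\|_2^2.
\end{equation}
If $x\in\operatorname{supp}\zeta$ and $y\notin U_{s+\rho}$, then $|x|\leq3$ and $|x-y|\geq\rho/8$. Hence
\begin{equation}\label{far}
|x-y|\geq c\rho(1+|y|).
\end{equation}

In the next two lemmas, $u$ is a sub-solution, $J=(t_1,t_2)\Subset I$, and $k$ is an absolutely continuous function on $\bar J$. We write $w:=(u-k(t))^+$ and $\eta:=\theta(t)\zeta_{s,\rho}(x)$, where $\theta:\bar J\to[0,1]$ is Lipschitz and $\theta(t_1)=0$.

\begin{lemma}\label{L31}
For almost every $t\in J$,
\begin{equation}\label{raw}
\begin{split}
\frac12\|(w\eta)(t)\|_2^2+\int_{t_1}^t\cE_r(u,w\eta^2)\dif r
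&\leq\int_{t_1}^t\!\int\Big(w^2\eta\,\p_t\eta-\frac12w^2\dv(\eta^2b)-k'w\eta^2\Big)\\
&\quad+\langle f,w\eta^2\one_{(t_1,t)}\rangle.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho_\delta$ be an even mollifier in space, and let $u_\delta:=u*\varrho_\delta$. Near $\bar J\times\bar B_3$ we have, in the sense of distributions,
\begin{equation}\label{moll}
\p_tu_\delta\leq b\cdot\nabla u_\delta+R_\delta+f*\varrho_\delta-\cE_t(u,\varrho_\delta(x-\cdot)),
\end{equation}
where $R_\delta:=(b\cdot\nabla u)*\varrho_\delta-b\cdot\nabla u_\delta$. Since $b\in L^1_tW^{1,1}_{\rm loc}$ and $u$ is locally bounded, $R_\delta\to0$ in $L^1_{\rm loc}$ by the commutator lemma \cite[Lemma II.1]{DL}.

The right-hand side of \eqref{moll} is locally integrable. After an auxiliary mollification in time, we may therefore multiply \eqref{moll} by $w_\delta\eta^2$, where $w_\delta:=(u_\delta-k)^+$, and use the chain rule. This gives \eqref{raw} with three changes: $w$ becomes $w_\delta$ in the local terms; $w\eta^2$ becomes $\varphi_\delta:=(w_\delta\eta^2)*\varrho_\delta$ in the terms with $\cE_r$ and $f$; and $\int R_\delta w_\delta\eta^2$ is added on the right.

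Let $\delta\to0$. The functions $\varphi_\delta$ are uniformly bounded, have a common compact support, and converge to $w\eta^2$ in measure. They are bounded in $L^2(J;H^{\alpha/2})$, so they also converge weakly there. The part of $\int\cE_r(u,\varphi_\delta)\dif r$ over $B_{7/2}\times B_{7/2}$ converges by weak convergence. The remaining part converges by dominated convergence, since $m_u\in L^1(I)$. For the source term, apply \eqref{src} to $(\varphi_\delta-w\eta^2)\one_{(t_1,t)}$, and let first $\delta\to0$ and then $\eps\to0$. The local terms converge by dominated convergence.
\end{proof}

\begin{lemma}\label{L33}
Let $U:=U_{s+\rho}$ and
$$
\cT(t):=\sup_{x\in\operatorname{supp}\zeta_{s,\rho}}\Big(\kappa_1\int_{U^c}\frac{w(t,y)}{|x-y|^{d+\alpha}}\dif y-k'(t)\Big)^+.
$$
There is $C_0=C_0(\Theta)$ such that
\begin{equation}\label{cacc}
\|w\eta\|^2_{\sV(J)}\leq C_0\int_{J\times U}\Big((\|\theta'\|_\infty+\rho^{-2})w^2+\rho^{-1}gw^2+g_0(w\eta)^2+G\Psi(w)+\cT w\Big).
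\end{equation}
If {\bf(H$_b$)} holds with $\eps_0\leq1/(2C_0)$ and $|J|\leq h_*$, then the term with $g_0$ can be omitted at the price of doubling $C_0$.
\end{lemma}

\begin{proof}
Write $u-k=w-(u-k)^-$, and note that $w\,(u-k)^-=0$. Hence
\begin{equation}\label{alg}
\begin{split}
&(u(x)-u(y))\big((w\eta^2)(x)-(w\eta^2)(y)\big)\\
&\quad\geq(w(x)-w(y))\big((w\eta^2)(x)-(w\eta^2)(y)\big)\\
&\quad=\big((w\eta)(x)-(w\eta)(y)\big)^2-w(x)w(y)(\eta(x)-\eta(y))^2.
\end{split}
\end{equation}
On $U\times U$, estimate the last term using $2w(x)w(y)\leq w(x)^2+w(y)^2$ and \eqref{cut}. Since $\eta=0$ outside $U$, we get
$$
\cE_t(u,w\eta^2)\geq\frac{\kappa_0}2[w\eta]^2-C\rho^{-2}\int_Uw^2-\kappa_1\int_U(w\eta^2)(x)\int_{U^c}\frac{w(y)}{|x-y|^{d+\alpha}}\dif y\dif x.
$$
In \eqref{raw}, the last integral combines with $-k'w\eta^2$ and is bounded by the term $\cT w$. Next,
$$
-\tfrac12w^2\dv(\eta^2b)\leq\tfrac12g_0(w\eta)^2+C\rho^{-1}gw^2\one_U.
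$$
Finally, \eqref{src} with $\eps=1\wedge\frac{\kappa_0}8$ and \eqref{cut} bound the source term by
$$
\frac{\kappa_0}4\int_{t_1}^t[w\eta]^2\dif r+C\int_{J\times U}\big(\rho^{-2}w^2+G\Psi(w)\big).
$$
All these constants depend only on $\Theta$. Taking the supremum over $t$ in \eqref{raw} gives \eqref{cacc}. The last assertion follows from $\int g_0(w\eta)^2\leq\eps_0\|w\eta\|^2_{\sV(J)}$.
\end{proof}

\begin{remark}\label{R32}
In \cite{CZ}, $K$ depends only on $t$ and $x-y$, and $u$ is a bounded function that satisfies the inequality of Definition \ref{D1} with $-\int u\sL_t\varphi$ in place of $\cE_t(u,\varphi)$. Such a function belongs to $L^2_{\rm loc}(I;H^{\alpha/2}_{\rm loc}(B_4))$. Indeed, the last term of \eqref{moll} is then $\sL_tu_\delta$. Multiply by $w_\delta\eta^2$, with $k=-\|u\|_\infty$ and any cutoff $\eta\in C_c^\infty(Q)$. By \eqref{alg} and \eqref{src},
$$
\frac{\kappa_0}2\int[w_\delta\eta]^2\dif t\leq C(u,b,f,\eta)+\frac{\kappa_0}4\int[w_\delta\eta]^2\dif t
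$$
uniformly in $\delta$, and the claim follows.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $h\leq h_*$ and a regular time $t_0\in(-4+h,4)$. Put $\cA:=\int_{t_0-h}^{t_0}m_{u^+}$. Let $M=M(\Theta)\geq1$ be a large number to be chosen, and define
$$
h_j:=2^{-j-1}h,\qquad\rho_j:=M\omega_g(h_j)+c_02^{-j/(2d+4)}.
$$
Here $c_0$ is chosen so that $\sum_{j\geq0}c_02^{-j/(2d+4)}=\frac18$. If $\eps_0\leq1/(8M)$, then
\begin{equation}\label{rho}
\sum_{j\geq0}\rho_j\leq\frac14,\qquad\frac{\omega_g(h_j)}{\rho_j}\leq\frac1M,\qquad\rho_j^{-2}+\rho_j^{-d-\alpha}\leq C(d)\,2^{j/2}.
\end{equation}
We always apply Lemma \ref{L33} without the term $g_0$, and with $\theta$ equal to $1$ on the right half of $J$ and $\|\theta'\|_\infty=2/|J|$.

\medskip
{\sc Step 1.} We bound the energy by $\cA$, iterating outwards. Let
$$
s_0:=\tfrac12,\quad s_{j+1}:=s_j+\rho_j\leq\tfrac34,\quad\zeta_j:=\zeta_{s_j,\rho_j},\quad\tau_j:=t_0-h+h_j,
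$$
and
$$
Y_j:=\sup\big\{\|u^+\zeta_j\|^2_{\sV(J)}:\ J\subset(\tau_j,t_0),\ |J|=h_j\big\}.
$$
By Definition \ref{D1}, \eqref{cut} and \eqref{rho}, we have $Y_j\leq C(u,t_0,h)2^j$.

An interval in the definition of $Y_j$ splits into four equal parts. Each part is the right half of an interval $J\subset(\tau_{j+1},t_0)$ of length $h_{j+1}$. Apply Lemma \ref{L33} on such a $J$, with $k=0$ and the cutoff $\zeta_j$. On $U=U_{s_{j+1}}$ we have $w=u^+\zeta_{j+1}$. The terms of \eqref{cacc} are estimated as follows, with $C_M$ depending also on $M$.
\begin{itemize}
\item By \eqref{rho}, $\rho_j^{-1}\int_{J\times U}gw^2\leq Y_{j+1}/M$.
\item Let $\vartheta:=\alpha/(d+2\alpha)$. Interpolation between $L^1$ and $L^{2+2\alpha/d}$, together with \eqref{Sob} and Young's inequality, gives
$$
(\|\theta'\|_\infty+\rho_j^{-2})\int_{J\times U}w^2\leq Ch_j^{-1}\cA^{2\vartheta}Y_{j+1}^{1-\vartheta}\leq\frac{Y_{j+1}}M+C_Mh_j^{-2-d/\alpha}\cA^2.
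$$
\item By \eqref{far} and \eqref{rho}, $\cT\leq C2^{j/2}m_{u^+}$. Hence
$$
\int_{J\times U}\cT w\leq C2^{j/2}\cA\,Y_{j+1}^{1/2}\leq\frac{Y_{j+1}}M+C_M2^j\cA^2.
$$
\item Since $\Psi(w)\leq w^2/M+C_MF^2$ and $\omega_G(h_j)\leq1$, \eqref{L1} gives
$$
\int_{J\times U}G\Psi(w)\leq\frac{Y_{j+1}}M+C_MF^2.
$$
\end{itemize}
Summing over the four parts,
$$
Y_j\leq\frac{32C_0}MY_{j+1}+C_Mh_j^{-2-d/\alpha}(\cA+F)^2.
$$
We require $32C_0/M\leq2^{-3-d/\alpha}$. Iterating, and using $Y_j\leq C(u,t_0,h)2^j$ to discard the remainder, we obtain
\begin{equation}\label{en}
Y_0=\|u^+\zeta_0\|^2_{\sV((t_0-h/2,t_0))}\leq Ch^{-2-d/\alpha}(\cA+F)^2.
\end{equation}

\medskip
{\sc Step 2.} We bound the supremum by the energy, iterating inwards. We may assume $Y_0>0$, since otherwise $u(t_0)\leq0$ on $B_2$. Let
$$
r_0:=\tfrac14,\quad r_{j+1}:=r_j-\rho_j>0,\quad J_j:=(t_0-h_j,t_0),
$$
and
$$
\kappa:=M^{1+d/\alpha}\big(F+h^{-d/(2\alpha)}Y_0^{1/2}\big),\qquad\delta_j:=2^{-\sigma j/2}\kappa.
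$$
There is $C_1=C_1(\Theta)$ such that
$$
\kappa_1|x-y|^{-d-\alpha}\leq C_1(1+|y|)^{-d-\alpha}\quad\text{for }x\in U_{1/4},\ y\notin U_{1/2}.
$$
Define
$$
k_j(t):=C_1\int_{t_0-h}^tm_{u^+}+\sum_{i<j}\delta_i,\qquad w_j:=(u-k_j)^+,
$$
and
$$
v_0:=u^+\zeta_0,\qquad v_{j+1}:=w_{j+1}\zeta_{r_{j+1},\rho_j},\qquad Z_j:=\|v_j\|^2_{\sV(J_j)}.
$$
Then $Z_0=Y_0$, and $v_j\geq w_j$ on $D_j:=J_j\times U_{r_j}$. So $w_{j+1}\leq(v_j-\delta_j)^+$ on $D_j$, and therefore
\begin{equation}\label{cheb}
w_{j+1}^\ell\leq\delta_j^{\ell-n}v_j^n\quad\text{on }D_j,\quad\text{for }0<\ell\leq n.
\end{equation}

Apply Lemma \ref{L33} on $J_j$, with the level $k_{j+1}$ and the cutoff $\zeta_{r_{j+1},\rho_j}$. The left-hand side is at least $Z_{j+1}$, and the domain of integration on the right is $D_j$.
\begin{itemize}
\item By \eqref{rho}, $\rho_j^{-1}\int_{D_j}gw_{j+1}^2\leq Z_j/M$.
\item By \eqref{cheb}, \eqref{Sob} and $\sigma\leq1$,
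\begin{align*}
(\|\theta'\|_\infty+\rho_j^{-2})\int_{D_j}w_{j+1}^2&\leq Ch_j^{-1}\delta_j^{-2\alpha/d}Z_j^{1+\alpha/d}\\
&\leq C\big(2^{(1+d/\alpha)j}h^{-d/\alpha}\kappa^{-2}Z_j\big)^{\alpha/d}Z_j.
\end{align*}
\item In $\cT$, the contribution of $y\notin U_{1/2}$ is cancelled by $k_{j+1}'=C_1m_{u^+}$. By \eqref{far}, the rest is at most $C\rho_j^{-d-\alpha}\|u^+(t)\|_{L^1(U_{1/2})}\leq C2^{j/2}Z_0^{1/2}$. Hence, by \eqref{cheb},
$$
\int_{D_j}\cT w_{j+1}\leq C2^{j/2}Z_0^{1/2}\,h_j\delta_j^{-1}Z_j\leq C\kappa^{-1}Z_0^{1/2}Z_j\leq CZ_j/M.
$$
\item By \eqref{cheb}, $\Psi(w_{j+1})\leq\big(F/\delta_j+(F/\delta_j)^a\big)v_j^2\leq2^{1+\sigma j}M^{-1}v_j^2$ on $D_j$. Since $\omega_G(h_j)\leq2^{-\sigma j}$, we get $\int_{D_j}G\Psi(w_{j+1})\leq2Z_j/M$.
\end{itemize}
The constants in these four estimates depend only on $\Theta$. Suppose that $Z_j\leq2^{-(1+d/\alpha)j}Z_0$. By the choice of $\kappa$, the second term is then at most $CZ_j/M$. Thus $Z_{j+1}\leq C_2Z_j/M$ with $C_2=C_2(\Theta)$. We now fix $M$ so that also $C_2/M\leq2^{-1-d/\alpha}$. By induction, $Z_j\leq2^{-(1+d/\alpha)j}Z_0$ for all $j$.

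Let $k_\infty:=C_1\cA+\sum_i\delta_i$. Then
$$
\sup_{t\in J_j}\|(u(t)-k_\infty)^+\|^2_{L^2(B_2)}\leq Z_j\to0.
$$
Since $t_0$ is regular, $u(t_0)\leq k_\infty$ almost everywhere in $B_2$. By \eqref{en}, $k_\infty\leq Ch^{-1-d/\alpha}(\cA+F)$.
\end{proof}

\begin{remark}\label{R34}
As in \cite[Theorem 1.4]{CZ}, the local norm can be lowered to any $p\in(0,1)$. Fix $t\in(-1,4)$, and put $S(\tau):=\sup_{(\tau,t)\times B_2}u^+$ and
$$
X:=\|u^+\|_{L^p((-2,t)\times B_2)}+\int_{-2}^t\!\int_{B_2^c}\frac{u^+(s,y)}{|y|^{d+\alpha}}\dif y\dif s+\|f\|_*.
$$
Let $-2\leq\tau'<\tau\leq-1$. Theorem \ref{T1} with $h=(\tau-\tau')\wedge h_*$ and Young's inequality give
$$
S(\tau)\leq\tfrac12S(\tau')+C(p,h_*)(\tau-\tau')^{-(1+d/\alpha)/p}X.
$$
The usual absorption argument yields $S(-1)\leq C(p,h_*)X$. The energy bound of \cite[Theorem 1.4]{CZ} corresponds to \eqref{en}.
\end{remark}

\section{Weak Harnack inequality for super-solutions: Proof of Theorem \ref{T2}}

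In this section $u$ is a super-solution with $u\geq0$ in $Q$, and $m^\pm:=m_{u^\pm}$. We split off a bounded part of the kernel:
$$
K_0(x,y):=\frac{\kappa_0}2\big(1\wedge|x-y|^{-d-\alpha}\big),\qquad K':=K-K_0.
$$
The kernel $K'$ satisfies \eqref{K} with $\kappa_0/2$ in place of $\kappa_0$. We take $\eps_0$ so small that Theorem \ref{T1} applies to the corresponding operator $\sL'_t$. For $x\in B_4$, the kernel $K_0(x,y)$ is comparable to $(1+|y|)^{-d-\alpha}$. Hence
$$
\int(u(t,y)-u(t,x))K_0(x,y)\dif y\geq-c_1u(t,x)+c_2m^+(t)-c_3m^-(t).
$$
Fix $s\in[-3,4)$, put $c_4:=c_3\e^{8c_1}$, and define
$$
P(t):=c_2\int_s^{t\vee s}m^+,\qquad v(t,x):=P(t)-c_4\int_{-4}^tm^--\e^{c_1(t+4)}u(t,x).
$$
Then $v$ is a sub-solution of
$$
\p_tv=\sL'_tv+b\cdot\nabla v-\e^{c_1(t+4)}f\quad\text{in }Q,
$$
and every regular time of $u$ is regular for $v$. Moreover,
\begin{equation}\label{vb}
v^+\leq P(t)+\e^{8c_1}u^-\quad\text{on }I\times\R^d,\qquad P(t)\leq v^++Cu+C\cR\quad\text{on }Q.
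\end{equation}
In particular, $v^+\leq P$ in $Q$, and $v^+=0$ in $Q$ before time $s$.

The first lemma gives a pointwise lower bound over a short time.

\begin{lemma}\label{L41}
Let $\tau:=c\,h_*^{1+d/\alpha}$ with $c$ small enough. For all $s\in[-3,4)$ and all regular times $t\in(s,s+\tau]\cap I$,
$$
\int_s^tm^+\leq C\inf_{B_2}u(t)+C\tau^{-1}\cR.
$$
\end{lemma}

\begin{proof}
The function $P$ is nondecreasing and vanishes before time $s$. So \eqref{vb} gives $\int_{t-h_*}^tm_{v^+}\leq C(t-s)P(t)+C\cR$. By Theorem \ref{T1} with $h=h_*$,
$$
\sup_{B_2}v^+(t)\leq Ch_*^{-1-d/\alpha}\big(\tau P(t)+\cR\big)\leq\tfrac12P(t)+C\tau^{-1}\cR,
$$
provided $c$ is small. Insert this into the second inequality of \eqref{vb}.
\end{proof}

The second lemma gives only an averaged lower bound, but on intervals that may be much longer. Their length is measured by the clock
$$
\lambda(t):=1+\|g(t)\|_{L^1}+\|g_0(t)\|_{L^1}.
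$$

\begin{lemma}\label{L42}
There is $c_*=c_*(\Theta)\in(0,1]$ such that for all $s\in[-3,4)$ and all regular times $t\in(s,4)$ with $\int_s^t\lambda\leq c_*$,
$$
\int_s^tm^+\leq Cm^+(t)+C\cR.
$$
\end{lemma}

\begin{proof}
Note that $t-s\leq1$. Apply \eqref{cacc} to $v$ on $J=(s-\frac12,t)$, with $k=0$, the cutoff $\zeta_{0,1/2}$, and $\theta$ such that $\theta=1$ on $(s,t)$ and $\|\theta'\|_\infty=2$. On $J\times B_3$, the function $w=v^+$ vanishes before time $s$ and is at most $P(t)$. By \eqref{far} and \eqref{vb}, $\cT\leq C_3(P(t)+m^-)$ on $J$. Using \eqref{L1} for $G$, and the regularity of $t$, we get
\begin{align*}
\|v^+(t)\|^2_{L^2(B_2)}&\leq C_4P(t)^2\int_s^t\lambda+CP(t)\cR+C\Psi(P(t))\\
&\leq\Big(C_4c_*+\frac{|B_2|}8\Big)P(t)^2+C\cR^2.
\end{align*}
Choose $c_*$ with $C_4c_*\leq|B_2|/8$. Then the mean of $v^+(t)$ over $B_2$ is at most $\frac12P(t)+C\cR$. The mean of $u(t)$ over $B_2$ is at most $Cm^+(t)$. It remains to average the second inequality of \eqref{vb} over $B_2$.
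\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{L1} and {\bf(H$_b$)}, $\int_J\lambda\leq|J|+C_5\eps_0$ whenever $|J|\leq h_*$. We make our last restriction on $\eps_0$, namely $C_5\eps_0\leq c_*/4$. We also decrease the constant in the definition of $\tau$ so that $\tau\leq h_*\wedge\frac{c_*}4$. Then
\begin{equation}\label{clock}
|J|\leq\tau\quad\Longrightarrow\quad\int_J\lambda\leq\frac{c_*}2.
\end{equation}

(i) Let $t_0:=t$ and $t_1:=(t-\tau)\vee(-3)$. For $i\geq1$, as long as $t_i>-3$, let $t_{i+1}$ be the smallest number in $[-3,t_i)$ with $\int_{t_{i+1}}^{t_i}\lambda\leq c_*/2$. The process stops at $t_n=-3$, with
$$
n\leq2+\frac2{c_*}\int_I\lambda\leq C\Lambda.
$$
By \eqref{clock}, for $i\leq n-2$ we have $t_i-t_{i+1}\geq\tau$ and $\int_{t_{i+2}}^{t_i}\lambda\leq c_*$.

Put $a_i:=\int_{t_{i+1}}^{t_i}m^+$. Lemma \ref{L41} gives
$$
a_0\leq C\inf_{B_2}u(t)+C\tau^{-1}\cR.
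$$
For $i\leq n-2$, Lemma \ref{L42} with $s=t_{i+2}$ gives $a_{i+1}\leq Cm^+(r)+C\cR$ for almost every $r\in(t_{i+1},t_i)$. Averaging over $r$,
$$
a_{i+1}\leq C\tau^{-1}a_i+C\cR.
$$
Therefore
$$
\int_{-3}^tm^+=\sum_{i<n}a_i\leq(C/\tau)^{n+1}\Big(\inf_{B_2}u(t)+\cR\Big),
$$
and $(C/\tau)^{n+1}\leq(2/h_*)^{C\Lambda}$ after enlarging $C$.

(ii) Since $s-h_*\geq-3$ and $s\leq t$, Theorem \ref{T1} gives
$$
\sup_{B_2}u(s)\leq Ch_*^{-1-d/\alpha}\Big(\int_{-3}^tm^++\|f\|_*\Big).
$$
Now apply (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It suffices to find a gauge such that $\omega_g(h)+\omega_{g_0}(h)\leq C\kappa_bh^\sigma$ for $h\leq1$ and some $\sigma>0$. Then {\bf(H$_b$)} holds with $h_*=c(1+\kappa_b)^{-1/\sigma}$. Since $\Lambda\leq C(1+\kappa_b)$, the bound for $H$ follows. Lemma \ref{L21}(i) takes care of $g_0$. In case (a) it also takes care of $g$, with the standard gauge.

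In case (b), choose a finite set $\mathcal N$ of unit vectors such that $\max_{\nu\in\mathcal N}x\cdot\nu\geq\frac56|x|$ for all $x$. For $\nu\in\mathcal N$, let $n_\nu(r)$ be the $\mL^q_t\mL^p_x$-norm of $b\one_Q$ on the hyperplane $\{x\cdot\nu=r\}$. Since $p\leq q$, Minkowski's inequality gives $\|n_\nu\|_{L^p(\R)}\leq\|b\|$. By Chebyshev's inequality, the set
$$
E_\nu:=\{r\in(2,\tfrac52):n_\nu(r)\leq4\|b\|\}
$$
has measure at least $\frac14$. Define
$$
\Phi(x):=\max_{\nu\in\mathcal N}\frac{|E_\nu\cap(-\infty,x\cdot\nu)|}{|E_\nu|}.
$$
This is a gauge, and $g\leq4\sum_\nu|b|\one_Q\one_{E_\nu}(x\cdot\nu)$ almost everywhere. Apply Lemma \ref{L21}(ii) to each summand, after a rotation.
\end{proof}

\section{Optimality: Proof of Theorem \ref{T3}}

We use standard facts about the Cauchy problem for
$$
\p_tu=\Delta^{\alpha/2}u+b\cdot\nabla u-Vu\quad\text{on }\R^d,
$$
with $b$, $V$ and the initial value in $C^\infty_b$. It has a unique bounded smooth solution, given by the Feynman--Kac formula, and the comparison principle holds. If $V=0$ and $\dv b=0$, then the integral of the solution is conserved. If in addition the initial value at a time $t_0\in I$ vanishes on $B_4$, we extend the solution by zero to $t<t_0$. The extension is Lipschitz in $Q$ and solves the equation there.

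\subsection{A moving bump}
Let $d\geq2$. We prove (ii) and the last assertion of (i). Fix $0\leq\varphi\in C_c^\infty(B_1)$ with $\varphi(0)=1$. At every zero of $\varphi$ we have $\Delta^{\alpha/2}\varphi>0$. So $\{\Delta^{\alpha/2}\varphi\leq0\}$ is a compact subset of $\{\varphi>0\}$, and there is $\lambda>0$ with
$$
\Delta^{\alpha/2}\varphi\geq-\lambda\varphi\quad\text{on }\R^d.
$$
Take $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$. The field $W:=(\p_2(x_2\psi),-\p_1(x_2\psi),0,\dots,0)$ is divergence-free and equals $e_1$ on $B_1$. For small $r>0$, put
$$
n:=\frac d{2\lambda}\log\frac1r,\qquad S:=\frac6{nr^\alpha},\qquad t_0:=-1-nr^\alpha,\qquad z(t):=-S(t+1)e_1.
$$
Thus $z(t_0)=6e_1$ and $z(-1)=0$. Define
$$
b(t,x):=SW\Big(\frac{x-z(t)}r\Big),\qquad\underline u(t,x):=\e^{-\lambda(t-t_0)/r^\alpha}\varphi\Big(\frac{x-z(t)}r\Big).
$$
Since $b=Se_1=-\dot z$ on the support of $\underline u$, we have $\p_t\underline u\leq\Delta^{\alpha/2}\underline u+b\cdot\nabla\underline u$.

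Let $u$ be the solution that starts from $\underline u(t_0)$ at time $t_0$, extended by zero. By comparison and conservation of the integral,
$$
u(-1,0)\geq\e^{-\lambda n}=r^{d/2},\qquad\inf_{B_1}u(1)\leq C\|u(1)\|_1\leq Cr^d.
$$
Hence $\cH(b)\geq cr^{-d/2}\to\infty$ as $r\to0$.

The support of $b$ meets $B_4$ only for a time of order $1/S$. It covers a given point only for a time of order $r/S$, and only if $|x'|<2r$. Therefore
$$
\|b\one_Q\|_{\mL^q_t\mL^\bp_x}\leq Cn^{-\frac1{q'}}r^{|\frac1\bp|-\frac\alpha{q'}},\qquad
\|b\one_Q\|_{\mL^p_x\mL^q_t}\leq Cn^{-\frac1{q'}}r^{\frac1q+\frac{d-1}p-\frac\alpha{q'}}.
$$
In the first two cases of (ii), the respective power of $r$ is nonnegative. The bound tends to zero unless that power vanishes and $q=1$, which happens only for $\mL^1_t\mL^\infty_x$.

For the third case, replace $b$ by the steady field $S\psi(0,x'/r)e_1$. It is divergence-free, and it also equals $Se_1$ on the support of $\underline u$. Its norm in $L^p(B_4)$ is at most $Cn^{-1}r^{(d-1)/p-\alpha}\to0$. This proves (ii).

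We return to the moving field. Since $\alpha<d$, the H\"older and Sobolev inequalities give $\int_{B_{2r}+z}v^2\leq C\big(\|v\|_2^2\wedge r^\alpha[v]^2\big)$. So
$$
\omega_{|b|}(h)\leq Cn^{-1}\big(1\wedge hr^{-\alpha}\big).
$$
Every modulus satisfies $\omega(h)\geq\omega(r^\alpha)(1\wedge hr^{-\alpha})$. If $\limsup_{h\to0}\omega(h)\log\frac1h=\infty$, it follows that $b\in\sD_\omega$ along a sequence $r\to0$. This proves the last assertion of (i).

\subsection{Necessity of the Dini condition}
If $\omega$ is a Dini modulus, then all $b\in\sD_\omega$ satisfy {\bf(H$_b$)} with the standard gauge and the same $h_*$. Their values of $\Lambda$ are bounded by \eqref{L1}. So $\sup_{\sD_\omega}\cH<\infty$ by Theorem \ref{T2}.

Conversely, let $\alpha<d-1$ and $\int_0^1\omega(h)\frac{\dif h}h=\infty$. The function
$$
\bar\phi(x'):=c\,\omega(|x'|^\alpha)|x'|^{-\alpha}\one_{|x'|<1}
$$
is radially nonincreasing. For every $h\leq1$ it satisfies $\bar\phi\leq c\,\omega(h)(|x'|^{-\alpha}+h^{-1})$. Hardy's inequality in $\R^{d-1}$ states that $\int|x'|^{-\alpha}v^2\leq C\|(-\Delta_{x'})^{\alpha/4}v\|_2^2$ for $\alpha<d-1$; see \cite{He}. Integrating it in $x_1$ gives $\int_{\R^d}|x'|^{-\alpha}v^2\leq C[v]^2$. Thus $\omega_{\bar\phi}\leq\omega$ if $c$ is small. In particular, the shear flow $b=\phi(x')e_1$ belongs to $\sD_\omega$ whenever $\phi$ is smooth and $0\leq\phi\leq\bar\phi$.

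Let $L=(L^1,L')$ be the isotropic $\alpha$-stable process generated by $\Delta^{\alpha/2}$. Choose $R$ with $\mathbf P(|L_1|>R)\leq\frac1{16}$. Let $T\in(0,1)$ be so small that $r:=RT^{1/\alpha}\leq1$. By scaling and monotonicity, for $s<1$,
$$
\mathbf E\bar\phi(L'_s)\geq c\,\frac{\omega(s)}s\,\mathbf P(|L'_1|\leq1).
$$
Hence $\mathbf E\int_0^T\bar\phi(L'_s)\dif s=\infty$. By Fatou's lemma, there is a smooth, radially nonincreasing $\phi$ with $0\leq\phi\leq\bar\phi$ such that
$$
A:=\int_0^T\phi(L'_s)\dif s\quad\text{satisfies}\quad\mathbf EA\geq14.
$$
The density of $L'_s$ is radially nonincreasing, so $z\mapsto\mathbf E\phi(z+L'_s)$ is largest at $z=0$. The Markov property therefore gives $\mathbf EA^2\leq2(\mathbf EA)^2$. By the Paley--Zygmund inequality, $\mathbf P(A\geq7)\geq\frac18$, and so
\begin{equation}\label{PZ}
\mathbf P(A\geq7,\ |L_T|\leq r)\geq\tfrac1{16}.
\end{equation}

The process generated by $\Delta^{\alpha/2}+b\cdot\nabla$ is
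$$
X^x_t=x+L_t+e_1\int_0^t\phi(x'+L'_s)\dif s.
$$
Take smooth functions $\varphi_1,\varphi_2$ with values in $[0,1]$ such that $\varphi_1=0$ on $(-\infty,5]$, $\varphi_1=1$ on $[6,\infty)$, and $\varphi_2\in C_c^\infty(\R^{d-1})$ equals $1$ on the unit ball. Put $u_0(x):=\varphi_1(x_1)\varphi_2(x'/r)$ and $t_0:=-1-T$. Let $u(t,x):=\mathbf Eu_0(X^x_{t-t_0})$ for $t\geq t_0$, extended by zero.

On the event in \eqref{PZ} we have $u_0(X^0_T)=1$. So $u(-1,0)\geq\frac1{16}$. On the other hand, $u(t,x)\leq\mathbf E\varphi_2((x'+L'_{t-t_0})/r)$, which gives $\int_{B_1}u(1,x)\dif x\leq Cr^{d-1}$. Hence $\cH(b)\geq cr^{1-d}$, and this tends to infinity as $T\to0$. This completes the proof of (i).

\subsection{Growth of the constant}
Let $b=\kappa e_1$ and $\nu:=\frac1{13}\log\kappa$. Choose $\xi\in C_b^\infty(\R^d)$ with $|\xi|\leq6$ and $\xi(x)=x_1$ on $B_5$, and put $\psi:=\e^{-\nu\xi}$. For large $\kappa$,
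$$
\Delta^{\alpha/2}\psi\leq C\|\psi\|_{C^2_b}\leq C\nu^2\e^{12\nu}\psi\leq\kappa\psi.
$$
Choose $0\leq V\in C^\infty_b(\R^d)$ with $V=0$ on $B_4$ and $V\geq\kappa\nu(1+\|\p_1\xi\|_\infty)$ outside $B_5$. Then $b\cdot\nabla\psi-V\psi\leq-\kappa\nu\psi$ on $\R^d$.

Let $u=1$ for $t\leq-1$. For $t\geq-1$, let $u$ solve the Cauchy problem with potential $V$ and initial value $1$. Since $V=0$ on $B_4$, $u$ is a globally nonnegative solution of $\p_tu=\Delta^{\alpha/2}u+b\cdot\nabla u$ in $Q$. By comparison,
$$
u(t,x)\leq\e^{6\nu-\kappa(\nu-1)(t+1)}\psi(x)\quad\text{for }t\geq-1.
$$
Thus $u(-1,0)=1$, while $u(1,0)\leq\e^{6\nu-2\kappa(\nu-1)}\leq\kappa^{-\kappa/7}$ for large $\kappa$. So $\cH(\kappa e_1)\geq\kappa^{\kappa/7}$. The matching upper bound is given by Corollary \ref{C1}, and (iii) follows.\qed

\end{document}
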